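\documentclass[prl,showpacs,amsfonts,amssymb,amsmath]{revtex4}
\usepackage{times}
\newcommand{\nablav}{\mbox{\boldmath$\nabla$}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\Img}{\mathrm{Im}\,}
\newcommand{\arccot}{\mathrm{arccot}\,}

\begin{document}

\title{Quantum-fluctuation correction to the drag on a point impurity moving at any speed through a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force on a weakly coupled point impurity of arbitrary mass in a three-dimensional Bose-Einstein condensate at zero temperature is calculated to first order in $\sqrt{na^3}$ at every speed. It vanishes below the Lee-Huang-Yang speed of sound, and above that speed it is given by an explicit integral that needs no cutoff. Both ends of the supersonic range are evaluated in closed form. At threshold, quantum fluctuations multiply the drag on a heavy impurity by $1+(368/45)\sqrt{na^3/\pi}$. At high speed they add a force proportional to the speed and to Tan's contact, with a coefficient that is found for all mass ratios.
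\end{abstract}

\maketitle

The drag on a small moving object is the most direct test of Landau's criterion for superfluidity \cite{landau}. In a dilute condensate it is known at the mean-field level, where it vanishes below the speed of sound and arises from Cherenkov emission above it \cite{cote,kovrizhin,astra}, and it is accessible in experiments with fast impurity atoms \cite{chikkatur,kim}. The role of quantum fluctuations has been less clear. Following work on a planar barrier \cite{pomeau}, Roberts \cite{roberts} considered a fixed point impurity in a subsonic flow, to second order in the impurity coupling and first order in the diluteness parameter. He reported a drag linear in the speed and logarithmic in an ultraviolet cutoff. A subcritical drag was later also reported in one dimension \cite{sykes}. The golden-rule description of drag \cite{astra,cherny}, on the other hand, allows no force without the creation of excitations. In this letter we calculate the force at the order considered in \cite{roberts}, for every speed and every impurity mass. Below the speed of sound we find zero, as the golden rule suggests and contrary to \cite{roberts}. Our main result is the fluctuation force above the speed of sound, Eq.~(\ref{main}), together with its limits (\ref{thresh}) and (\ref{fast}). It requires the one-loop density response of the gas, whose poles and continuum have been studied extensively \cite{beliaev,mohling,wong,braaten,buchler,ronen,hofmann,derezinski}. To our knowledge the resulting force has not been obtained before.

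We consider an infinite gas of bosons of mass $m$ and total density $n$, with contact coupling $g=4\pi\hbar^2a/m>0$. The impurity has mass $M$, and we write $\alpha=m/M$, so that $\alpha=0$ describes an obstacle held at constant velocity. It couples to the boson density through the potential $\eta\delta^{(3)}({\bf r})$, where $\eta=2\pi\hbar^2b(1+\alpha)/m$ and $b$ is the atom-impurity scattering length. The coupling is switched on adiabatically with the gas in its ground state, so there are no incoming quasiparticles, as in \cite{roberts}. We work to order $b^2$ and to first order in
\begin{equation}
\epsilon=8\sqrt{na^3/\pi}.
\end{equation}
Our units are $\hbar=m=c=1$, where $c$ is the speed of sound including its fluctuation correction. To leading order, $\epsilon=1/\pi^2n$ in these units. The impurity speed is $V$ and its Mach number is $v=V/c$.

Let $\chi$ be the retarded response of the density to a potential $U$, defined by $\delta\rho=-\chi U$. At order $\eta^2$ the impurity loses momentum at the rate \cite{cote,astra}
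\begin{equation}
F=2\eta^2\int_{\omega>0}\frac{d^3{\bf k}}{(2\pi)^3}\,k_x\,\Img\chi(k,\omega),\qquad \omega=k_xv-\frac{k^2}{2M}.
\label{golden}
\end{equation}
For $\alpha=0$ this is the expectation value of the force operator used in \cite{roberts}. That operator is $\eta$ times the density gradient at the impurity, so the force at order $\eta^2$ needs the density only in linear response. It is convenient to regard $\chi$ as a function of $q=k/2$ and of the phase velocity $w=\omega/k$. With $u=vk_x/k$, Eq.~(\ref{golden}) becomes
\begin{equation}
F=4\pi nb^2mc^2(1+\alpha)^2\,\frac{\Phi(v)}{v^2},\qquad
\Phi(v)=\frac{8}{\pi n}\int_0^vu\,du\int_0^{u/\alpha}dq\,q^3\,\Img\chi(q,u-\alpha q).
\label{Phi}
\end{equation}

In mean-field theory $n/\chi$ equals
\begin{equation}
D=1+q^2-w^2 .
\end{equation}
For $v>1$ the pole at $D=0$ gives the known force \cite{astra,kim}, corresponding to
\begin{equation}
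\Phi_0=4\int_0^{q_0}dq\,q^3\Big(1+\frac{\alpha q}{\sqrt{1+q^2}}\Big),\qquad \sqrt{1+q_0^2}+\alpha q_0=v .
\label{Phi0}
\end{equation}
For a heavy impurity $\Phi_0=(v^2-1)^2$.

Fluctuations change this in three ways at the same order. They shift the energy of the emitted quasiparticle, they reduce its spectral weight, and they allow two quasiparticles to be emitted together. We obtain all three from the effective action regarded as a functional of the mean density. For a wave $\rho=n(1+\sigma)$ with $\sigma\propto\cos({\bf k}\cdot{\bf r}-\omega t)$, the part of the average Lagrangian density quadratic in $\sigma$ is $-n^2\overline{\sigma^2}/2\chi$. Its one-loop term is minus the zero-point energy shift of the fluctuations about the Gross-Pitaevskii solution that has this density. We write that shift as $\Pi\,\overline{\sigma^2}/2$ per unit volume, so that
\begin{equation}
n/\chi=gn+q^2-w^2+\epsilon\pi^2\Pi .
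\label{chiPi}
\end{equation}
We calculate $\Pi$ for $\omega$ below the spectrum and then continue it through the upper half plane. Within $\Pi$ we may set $gn=1$.

We decompose the field as $\hat\psi=e^{i\Theta}(\sqrt\rho+\hat\phi)$ and use the Gross-Pitaevskii equation to eliminate the potential that drives the wave. The quadratic Hamiltonian is then
\begin{equation}
\hat H_2=\int d^3{\bf r}\Big[\hat\phi^\dag\Big(-\frac{\nabla^2}{2}+1+\sigma+Q\Big)\hat\phi+\frac{1+\sigma}{2}\big(\hat\phi\hat\phi+\hat\phi^\dag\hat\phi^\dag\big)+\nablav\Theta\cdot\hat{\bf j}\Big],
\end{equation}
where $Q=\nabla^2\sqrt\rho/2\sqrt\rho$ and $\hat{\bf j}$ is the current of $\hat\phi$. To first order $Q=-q^2\sigma$, and the continuity equation gives $\nablav\Theta=\omega{\bf k}\sigma/k^2$. At second order $Q$ has the mean value $q^2\overline{\sigma^2}/2$, which multiplies the depletion $\langle\hat\phi^\dag\hat\phi\rangle=1/3\pi^2$. No other second-order term has a nonzero mean expectation value.

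We label the unperturbed modes by $p=2\sinh x$. Their energy is then $E_p=\sinh2x$, and in unit volume
\begin{equation}
\hat\phi=\sum_{\bf p}\frac{1}{\sqrt{2E_p}}\left(e^{x}\hat\beta_{\bf p}e^{i{\bf p}\cdot{\bf r}}-e^{-x}\hat\beta^\dag_{\bf p}e^{-i{\bf p}\cdot{\bf r}}\right).
\end{equation}
The wave creates pairs with momenta ${\bf p}_{1,2}={\bf k}/2\pm{\bf p}$. Define
\[
s=x_1+x_2,\qquad d=x_1-x_2,\qquad C=\cosh d,\qquad z=\sinh d,
\]
so that the pair energy is $\Omega=E_1+E_2=2C\sinh s$. Apart from a common factor $(E_1E_2)^{-1/2}$, the pair amplitudes of $\hat\phi^\dag\hat\phi$, $(\hat\phi\hat\phi+\hat\phi^\dag\hat\phi^\dag)/2$ and $\hat{\bf j}$ are $-C$, $\cosh s$ and $-z{\bf p}$. Since $2{\bf k}\cdot{\bf p}=p_1^2-p_2^2=4z\sinh s$, the total amplitude per unit $\sigma$ is $N(\omega)/\sqrt{E_1E_2}$, where
\begin{equation}
N(\omega)=\cosh s+(q^2-1)C-\gamma\omega,\qquad \gamma=\frac{z^2\sinh s}{2q^2}.
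\end{equation}
Second-order perturbation theory now gives
\begin{equation}
\Pi=\frac{q^2}{3\pi^2}-\int\frac{d^3{\bf p}}{(2\pi)^3}\left\{\frac{1}{2E_1E_2}\left[\frac{N(\omega)^2}{\Omega-\omega}+\frac{N(-\omega)^2}{\Omega+\omega}\right]-\frac{1}{p^2}\right\}.
\label{loop}
\end{equation}
The last term is the usual renormalization of $g$ in terms of $a$. With it the integrand falls off as $p^{-4}$, and no other subtraction is needed.

Two of the three integrations in (\ref{loop}) are elementary for any $q$ and $w$. We take $z>0$ and $Y=C\cosh s$ as variables, for which
\[
\frac{d^3{\bf p}}{(2\pi)^3\,2E_1E_2}\to\frac{ds\,dd}{4\pi^2q}=\frac{dY\,dz}{4\pi^2qC^2\sinh s}.
\]
The triangle inequalities read $(\cosh s+1)(C-1)\le q^2\le(\cosh s-1)(C+1)$. With $z=qy$ they become $0<y<1$ and $Y_-<Y<Y_+$. Here, and for later use,
\begin{equation}
C=\sqrt{1+q^2y^2},\qquad Y_\pm=\frac{C^2\pm C(1-y^2)}{y^2},\qquad Y_*=\sqrt{C^2+q^2w^2},\qquad R=(q^2-1)C^2-q^2y^2w^2 .
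\label{defs}
\end{equation}
The square bracket in (\ref{loop}) equals $2\Omega N(\Omega)^2/(\Omega^2-\omega^2)+2\gamma[N(0)+N(\Omega)]$, and $\Omega^2-\omega^2=4(Y^2-Y_*^2)$. Hence
\begin{equation}
\pi^2\Pi=\frac{q^2}{3}-\frac14\,\fp\int_0^1\frac{dy}{C^3}\int_{Y_-}^{Y_+}dY\left[\frac{K^2}{Y^2-Y_*^2}+y^2(K_0+K)\right],
\label{double}
\end{equation}
where $K_0=CN(0)=Y+(q^2-1)C^2$ and $K=CN(\Omega)=K_0-y^2(Y^2-C^2)$. The symbol f.p.\ denotes the Hadamard finite part at $y=0$, which implements the subtraction in (\ref{loop}) \cite{fpnote}.

Substituting $K=Y+R-y^2(Y^2-Y_*^2)$ and $K_0=Y+R+q^2y^2w^2$ turns the bracket in (\ref{double}) into
\[
1+q^2w^2y^4+\frac{1}{2Y_*}\left[\frac{(R+Y_*)^2}{Y-Y_*}-\frac{(R-Y_*)^2}{Y+Y_*}\right].
\]
We integrate over $Y$ and use $\fp\int_0^1(1-y^2)\,dy/y^2=-2$. For the function $P=\pi^2\Pi-2$ this gives
\begin{equation}
P(q,w)=\frac{q^2}{3}-1+\int_0^1dy\left[\frac{q^2(1-y^2)(1-w^2y^2)}{2C^2}-\frac{(R+Y_*)^2L_--(R-Y_*)^2L_+}{8C^3Y_*}\right],
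\label{P}
\end{equation}
where $L_\pm=\ln[(Y_+\pm Y_*)/(Y_-\pm Y_*)]$ and $w$ stands for $w+i0$. This is an ordinary convergent integral.

At small $q$ and bounded $w$ the ingredients of (\ref{P}) are
\begin{eqnarray}
\frac{(R-Y_*)^2}{4C^3Y_*}&=&1-q^2\Big(1+\frac{y^2}{2}-w^2y^2\Big)+O(q^4),\nonumber\\
L_+&=&-2\ln y-\frac{q^2}{4}(1+w^2)(1-y^2)+O(q^4),\nonumber\\
R+Y_*&=&q^2\Big(1+\frac{w^2-y^2}{2}-w^2y^2\Big)+O(q^4),\nonumber\\
Y_--Y_*&\simeq&\frac{q^2}{2}\Big[1-w^2+\frac{q^2}{4}(1+3y^2)\Big].
\label{small}
\end{eqnarray}
The first term under the integral in (\ref{P}) therefore contributes $q^2(1/3-w^2/15)$, and the term in $L_+$ contributes $1+q^2(w^2-41)/36$. The term in $L_-$ is $O(q^4\ln q)$ on any branch of the logarithm. Thus
\begin{equation}
P=-q^2\Big(\frac{17}{36}+\frac{7w^2}{180}\Big)+O(q^4\ln q).
\label{Psmall}
\end{equation}
Since $P$ vanishes at $q=0$, Eq.~(\ref{chiPi}) gives $c^2=gn(1+2\epsilon)$, and in our units it reduces to
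\begin{equation}
n/\chi=D+\epsilon P .
\label{chi}
\end{equation}

Three known results provide checks. The value of $c$ is that of Lee, Huang and Yang \cite{lhy}. The static coefficient $17/36$ reproduces the gradient correction of Braaten and Nieto \cite{braaten}. Finally, on the shell $D=0$ we have $R+Y_*\simeq\frac32q^2(1-y^2)$ and $\Img L_-=\pi$. This gives $\Img P\simeq-3\pi q^4/20$, which is Beliaev's damping rate $3k^5/640\pi n$ \cite{beliaev}.

We can now evaluate the force. Because $E_p>p$, both $D$ and the denominators in (\ref{loop}) are positive when $0\le w\le1$. The response is then real, and by (\ref{Phi}) the force vanishes for $v\le1$.

For $v>1$, expanding (\ref{chi}) in $\epsilon$ produces a double pole embedded in the two-quasiparticle continuum. Both can be avoided by making the wave number complex at fixed $u$. To see this, put ${\bf p}=k{\bf l}$ in (\ref{loop}) with ${\bf l}$ real, and let $l_j=p_j/k$. Then $\sinh x_j=ql_j$, and
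\begin{equation}
\Omega\mp\omega=k\Big[l_1\sqrt{1+q^2l_1^2}+l_2\sqrt{1+q^2l_2^2}\mp w\Big].
\end{equation}
For $-\pi/2<\arg q<0$ each square root has a positive real part and a negative imaginary part. Neither denominator can vanish if ${\rm Re}\,w\ge0$ and $\Img w\ge0$, and the same is true of $D$. The integral converges locally uniformly, so $P$ is analytic in this domain. The choice $w=u-\alpha q$ belongs to it whenever ${\rm Re}\,q\le u/\alpha$.

Furthermore, the convexity of $E_p$ implies $\Omega\ge k\sqrt{1+q^2/4}$. Hence $\chi$ is real for real $q>2q_0$, with $q_0$ evaluated at $v=u$. The $q$ integral in (\ref{Phi}) may therefore be stopped at any $q_1\le u/\alpha$ beyond which $\chi$ is real, and then moved onto a path $\Gamma$ that runs from $0$ to $q_1$ through the sector $-\pi/4\le\arg q<0$. The value $q_1=4u/(1+4\alpha)$ is always allowed, since it makes $w=q_1/4$. On $\Gamma$ the expansion in $\epsilon$ is regular. The force at order $b^2$, to first order in $\epsilon$, is thus zero for $v\le1$, and for $v>1$ it is
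\begin{equation}
\boxed{\;
\begin{aligned}
F&=4\pi nb^2mc^2(1+\alpha)^2\,\frac{\Phi_0(v)+\epsilon\,\Phi_1(v)}{v^2},\\
\Phi_1(v)&=-\frac8\pi\int_1^vu\,du\;\Img\!\int_\Gamma dq\,\frac{q^3P(q,u-\alpha q)}{[1+q^2-(u-\alpha q)^2]^2}.
\end{aligned}\;}
\label{main}
\end{equation}
Here $\Phi_0$ is given by (\ref{Phi0}) and $P$ by (\ref{P}) or its continuation (\ref{loop}). The path has finite length, so the point-like impurity causes no ultraviolet divergence.

Consider first speeds just above threshold, where $q_0\ll1$. We may take $q_1=3q_0$, and then $|D|$ is of order $q_0(q_0+\alpha)$ along $\Gamma$. Using $w^2=1+q^2-D$ in (\ref{Psmall}) gives
\[
P=-\frac{23}{45}q^2+O(q^2D)+O(q^4\ln q).
\]
Since $du\simeq(q_0+\alpha)\,dq_0$, the two remainders contribute $O(q_0^6\ln q_0)$ to $\Phi_1$. The leading term only changes the coefficient of $q^2$ in $D$ to $\lambda=1-23\epsilon/45$. Its effect is found by replacing $\sqrt{1+q^2}$ with $\sqrt{1+\lambda q^2}$ in both parts of (\ref{Phi0}). With $\partial q_0/\partial\lambda\simeq-q_0^2/2(q_0+\alpha)$ we obtain, uniformly for bounded $\alpha$,
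\begin{equation}
\Phi_1=\frac{46}{45}\,\frac{q_0^5}{q_0+\alpha}+O(q_0^6\ln q_0),\qquad \Phi_0\simeq q_0^4 .
\label{thresh}
\end{equation}

For a heavy impurity the logarithmic term is also easily found. In this case $w^2-1=q_0^2$, and (\ref{small}) shows that $L_-=-4\ln q_0+O(1)$ along $\Gamma$, up to integrable logarithms. This adds $\frac35q^4\ln q_0$ to $P$. The residue of $q^7/D^2$ at $q_0$ is $\frac32q_0^4$, so $\Phi_1$ acquires the term $-\frac35q_0^6\ln q_0^2$. As $v\to1^+$, therefore,
\begin{equation}
F=4\pi nb^2mc^2\,\frac{(v^2-1)^2}{v^2}\left\{1+\epsilon\left[\frac{46}{45}-\frac35(v^2-1)\ln(v^2-1)+O(v^2-1)\right]\right\}.
\label{threshheavy}
\end{equation}

In the opposite limit $v\gg1$ we scale $\Gamma$ with $v$, and we need $P$ at large $q$ with $\nu=w/q$ fixed and away from the real half-line $\nu\ge1/2$. For this purpose we return to (\ref{double}) and put $Y=C^2/y^2+\zeta$, where $|\zeta|<C(1-y^2)/y^2$. The average of $y^2(K_0+K)$ over $\zeta$ is $C^2[q^2y^2+\frac23(1-y^2)^2]$. Since $\fp\int_0^1(1-y^2)^3dy/y^2=-16/5$, this term contributes $16/15-q^2/3$ to $\pi^2\Pi$. We are left with the exact representation
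\begin{equation}
P=-\frac{14}{15}-\frac14\,\fp\int_0^1\frac{dy}{C^3}\int_{Y_-}^{Y_+}\frac{K^2\,dY}{Y^2-Y_*^2},\qquad
K=-C^2(1-y^2)-(2C^2-1)\zeta-y^2\zeta^2 .
\label{disp}
\end{equation}
At the values of $\nu$ considered, the denominator stays away from zero. The integral then has just two scales, $y\sim1$ and $y\sim1/q$, and its expansion is the sum of the finite parts of the expansions in these two regions \cite{beneke}. The coefficients are analytic in $\nu$, so they may be computed at real $q$.

In the first region one of the two quasiparticles is slow. There $C\simeq qy$, $K\simeq-2q^2y^2\zeta$ and $Y^2-Y_*^2\simeq q^4(1-\nu^2)$, and the contribution to $P$ is
\[
-\frac{2}{3(1-\nu^2)}\,\fp\int_0^1\frac{(1-y^2)^3}{y^2}\,dy=\frac{32}{15(1-\nu^2)}.
\]

In the second region both are fast. With $Y=q^2\nu'$ we have $K\simeq q^2(1+\nu')[\nu'+(1-\nu')C^2]$, and the limits on $Y$ become $C<\nu'/|1-\nu'|$, which requires $\nu'>1/2$. Integrating first over $d$ gives the contribution $qP_1(\nu)$, where
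\begin{equation}
P_1(\nu)=-\fp\int_{1/2}^\infty\frac{2\nu'f(\nu')\,d\nu'}{\nu'^2-\nu^2},\qquad
f(\nu)=\frac{(1+\nu)^2}{16\nu}\left[3\nu r+(1-\nu)(1+3\nu)\ln\frac{1+r}{|1-r|}\right]
\end{equation}
and $r=\sqrt{2\nu-1}$. The finite part now removes the square-root divergence at large $\nu'$. The value of this integral is
\begin{equation}
P_1(\nu)=G(\nu)+G(-\nu),\qquad G(\nu)=\frac{\pi(1+\nu)^2}{16\nu}\big[3\nu t-2(1-\nu)(1+3\nu)\,\arccot t\big],
\end{equation}
with $t=\sqrt{1-2\nu}$. Indeed, $\Img G(\nu+i0)=-\pi f(\nu)$ for $\nu>1/2$, and the poles at $\nu=0$ cancel in the sum. The two expressions for $P_1$ therefore differ by an entire function. Both grow as $|\nu|^{1/2}$ with no constant term, so this function is zero.

In each region the corrections are of relative order $q^{-2}$, because terms odd in $\zeta$ drop out. No logarithms arise, because the overlap of the regions involves only even powers of $y$. We conclude that
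\begin{equation}
P=qP_1(\nu)+P_0(\nu)+O(1/q),\qquad P_0=-\frac{14}{15}+\frac{32}{15(1-\nu^2)} .
\end{equation}

We insert this in (\ref{main}), with $q=v/(\nu+\alpha)$ and $D=q^2(1-\nu^2)+1$. The part of $\Gamma$ with $|q|\lesssim1$ is negligible \cite{smallq}, and we find
\begin{equation}
\frac{d\Phi_1}{dv}=-\frac{8v}{\pi}\,\Img\!\int_{1/4}^\infty\frac{d\nu}{(\nu+\alpha)(1-\nu^2)^2}\left[\frac{vP_1(\nu)}{\nu+\alpha}+P_0(\nu)\right]+O(1),
\label{nuint}
\end{equation}
where the path passes above the real axis. The term in $P_0$ is rational, so its imaginary part is $-\pi$ times the residue at $\nu=1$. With $\mu=1/(1+\alpha)$, the residues of $(\nu+\alpha)^{-1}(1-\nu^2)^{-j}$ are $-(\mu+\mu^2)/4$ for $j=2$ and $-(3\mu+3\mu^2+2\mu^3)/16$ for $j=3$. This term therefore contributes $-\frac{4}{15}v\mu(5+5\mu+8\mu^2)$ to (\ref{nuint}).

In the term in $P_1$, the function $G(-\nu)/(1-\nu^2)^2$ is real and regular for $\nu>0$, and it drops out. What remains is $G(\nu)/(1-\nu^2)^2=\pi h(\nu)/16$, with
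\[
h(\nu)=\frac{3t}{(1-\nu)^2}-2\Big(\frac1\nu+\frac{4}{1-\nu}\Big)\arccot t .
\]
The imaginary part of the integral of $h/(\nu+\alpha)^2$ is $1/2i$ times an integral around the cut $\nu\ge1/2$. Closing the contour at infinity picks up the poles at $\nu=0$ and $\nu=-\alpha$, and gives $\pi[h'(-\alpha)-\pi/2\alpha^2]$, where
\[
h'(-\alpha)=\frac{1+\alpha+6\alpha^2}{\alpha(1+\alpha)^3\sqrt{1+2\alpha}}+2\left[\frac1{\alpha^2}-\frac4{(1+\alpha)^2}\right]\arccot\sqrt{1+2\alpha}.
\]
The case $\alpha=0$ follows by continuity. We define an angle by $\sin\theta=m/(m+M)$, so that $2\,\arccot\sqrt{1+2\alpha}=\pi/2-\theta$. Integrating (\ref{nuint}) over $v$ then yields
\begin{eqnarray}
\Phi_1&=&\frac\pi6\,\mu^2{\cal A}\,v^3-\frac{2}{15}\,\mu(5+5\mu+8\mu^2)\,v^2+O(v),\label{fast}\\
{\cal A}&=&\frac{\theta}{\sin^2\theta}+2\pi-4\theta-\frac{(1-\sin\theta)(1-\sin\theta+6\sin^2\theta)}{\sin\theta\cos\theta}.\nonumber
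\end{eqnarray}
In ordinary units, the leading fluctuation force on a fast impurity is
\begin{equation}
F_{fluc}=\frac23\,{\cal A}\,\hbar\,C_T\,b^2\,V ,
\label{contact}
\end{equation}
where $C_T=16\pi^2n^2a^2$ is Tan's contact density \cite{tan}. The coefficient ${\cal A}$ is positive for every mass ratio \cite{positive}. It equals $2(1+\pi)$ for a heavy impurity, $2\pi-4/\sqrt3$ for equal masses, and $\pi/2$ for a light impurity.

That the contact should govern the leading correlation effect on a fast probe is expected from the operator product expansion \cite{nishida,hofmann}, and this offers an independent check. A light impurity scatters elastically and so measures the static structure factor, which contains the term $C_T/8nk$ at large $k$. Averaging this term with weight $k^3$ up to $k=2MV/\hbar$ gives a relative correction $\hbar C_T/12nMV$ to the force $4\pi nb^2MV^2$. This agrees with (\ref{contact}) for ${\cal A}=\pi/2$.

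Quantum fluctuations thus do produce a force proportional to $n^2a^2b^2V$, the combination that appears in \cite{roberts}. However, it acts on a fast impurity rather than a slow one, and its coefficient is a pure number with no logarithm of a cutoff. Near threshold their main effect is the opposite one, since they raise the critical velocity to $c$. For a heavy impurity at given $n$, $a$ and $V$, the difference between (\ref{main}) and the Gross-Pitaevskii force is proportional to $\Phi_1-4(v^2-1)$. By (\ref{threshheavy}) and (\ref{fast}) this is negative just above threshold and positive at high speed, so the correction changes sign in between. Adding a local Lee-Huang-Yang term to the Gross-Pitaevskii equation amounts to setting $P=0$. It captures the shift of $c$ but misses all of $\Phi_1$, which at $na^3=10^{-4}$ changes the threshold amplitude in (\ref{threshheavy}) by about $4.6\%$.

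These results are coefficients of the expansion in $b$ and $\sqrt{na^3}$. They do not include nonperturbative processes such as vortex nucleation, and the contact model requires $V\ll\hbar/ma$. For $v$ of order unity, the term of order $b^3$ is smaller than the mean-field force by a factor of order $mc|b|/\hbar$. It is negligible compared with the correction found here when $|b|\ll a$, and it cancels when measurements at $b$ and $-b$ are averaged. A heavy impurity with a tunable scattering length, moving slightly faster than sound in a homogeneous condensate, would therefore be the natural setting in which to look for this force.

\begin{thebibliography}{99}
\bibitem{smallq} There $|D|\sim v^2$, while (\ref{loop}) gives $P=O(1+|\omega|^{1/2})$. The contribution to the $q$ integral in (\ref{main}) is $O(v^{-7/2})$.
\bibitem{positive} Let $\varphi=\pi/2-\theta$, so that $(1-\sin\theta)/\cos\theta=\tan(\varphi/2)\le1$. Then $(1-\sin\theta)^2/\sin\theta\cos\theta<\theta/\sin^2\theta$, and hence ${\cal A}>4\varphi-6\cos\varphi\tan(\varphi/2)\ge4\varphi-3\sin\varphi\ge0$.
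\end{thebibliography}

\end{document}
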